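\documentclass[twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\BS}{\mathsf{B}\Sigma_1}
\newcommand{\CT}{\mathsf{CT}_0}
\newcommand{\Und}{\mathsf{Und}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\begin{document}

\title{A characterization of the Kripke frames on which Heyting arithmetic is locally Peano}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} The $k$-asimulations of \cite{Ol} are used to compare the worlds of a Kripke model with directed limits of its worlds. We apply this to Heyting arithmetic $\HA$. We prove that a world $r$ of a frame satisfies Peano arithmetic in every model of $\HA$ on that frame iff the worlds above $r$ include neither an infinite descending chain nor mutually incomparable finite chains of all lengths. We then construct a Kripke model of $\HA$ in which no world satisfies even $\Sigma_1$-induction, and we axiomatize the theory of all such models by a single scheme over $\HA$.
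\end{quote}

Every world of a Kripke model of $\HA$ carries a classical structure, and the model is called \emph{locally Peano} if all these structures satisfy $\PA$. Van Dalen, Mulder, Krabbe and Visser \cite{DMKV} proved that finite models of $\HA$ are locally Peano, and raised the question of what happens on infinite frames. Wehmeier \cite{We} extended their theorem to frames of finite depth and to the frame $\omega$. Ardeshir and Hesaam \cite{AH} extended it to trees without infinite antichains, and Mojtahedi \cite{Mo} to semi-narrow trees. Khaniki \cite{Kh} then showed that it does not hold for all frames. Every model of the $\Pi_2$-consequences of $\PA$ occurs at the root of a Kripke model of $\HA$, and a root which fails even $\Delta_1$-induction can be found on the infinite binary tree.

These results leave two questions which, as far as we know, have remained open. On exactly which frames are all models of $\HA$ locally Peano? And must every model of $\HA$ have at least one world satisfying $\PA$? We answer both. Our criterion for frames contains the positive results just listed and shows that Mojtahedi's is optimal for trees. It also shows that there is a counterexample on a chain, namely on $\omega+1$ turned upside down. The answer to the second question is negative.

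We present the argument in the framework of Olkhovikov's characterization of intuitionistic predicate logic \cite{Ol}. There a Kripke model is treated as a classical structure, so that compactness and saturation apply to it, and worlds are compared by asimulations. An asimulation carries the objects of a world only in the direction of the link. This allows a world to be linked, in both directions, with the union of a chain of worlds whose classical theory is quite different. Intuitionistic axioms are transferred along the links, while classical induction can be lost in the union.

Section \ref{S:Prel} fixes notation. In section \ref{S:Lim} we prove the general theorem on limits of worlds. Section \ref{S:Main} contains the characterization of frames, and section \ref{S:None} deals with models that have no Peano worlds. The last section lists some remaining questions.

\section{Preliminaries}\label{S:Prel}

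Our language has the symbols $0,1,+,\cdot,<$ and identity. The axioms of $\HA$ are the usual universal axioms for these symbols and the induction scheme, and $\PA$ is $\HA$ with classical logic. $\IS$ and $\BS$ are the classical fragments based on $\Sigma_1$-induction and $\Sigma_1$-collection. We will use the fact that $\IS$ proves the least number principle for $\Sigma_1$-formulas, and also every sentence
\begin{equation}\label{E:coll}
\forall c\,\exists b\,\forall x<c\,(\exists y\,\theta(x,y)\to\exists y<b\,\theta(x,y))
\end{equation}
with $\theta\in\Delta_0$; see \cite[Chapter I, \S 2]{HP}.

A \emph{frame} is a non-empty poset, whose elements are called worlds. We write ${\uparrow}u$ and ${\downarrow}u$ for the sets of worlds $\geq u$ and $\leq u$. A \emph{Kripke model} $\K$ assigns to each world $u$ a classical structure $M_u$, so that $M_u$ is a substructure of $M_v$ whenever $u\leq v$. Forcing $u\Vdash\varphi(\bar a)$, for $\bar a$ in $M_u$, is defined as usual. A model of a theory is one in which every world forces its axioms. Since $\HA$ decides atomic formulas, all extensions of $\HA$ are complete for this semantics.\footnote{Some authors allow commuting embeddings in place of inclusions. Our results hold under this convention too, because the arguments about arbitrary models of $\HA$ in sections \ref{S:Main} and \ref{S:None} do not depend on the difference.}

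Every formula is intuitionistically equivalent to one whose atomic subformulas have the forms $\top$, $\bot$, $x=y$, $x<y$, $x=0$, $x=1$, $x+y=z$, $x\cdot y=z$. Whenever we speak of rank, we assume that formulas are written in this way. The \emph{rank} of a formula is the greatest number of nested occurrences of $\to$, $\exists$ and $\forall$ in it. By induction on $k$, there are up to intuitionistic equivalence only finitely many formulas of rank at most $k$ in given free variables $x_1,\dots,x_n$.

A \emph{point} of $\K$ is a pair $(u;\bar a)$ with $\bar a$ a finite tuple from $M_u$. Its \emph{$k$-theory} $T_k(u;\bar a)$ is the set of formulas $\varphi(\bar x)$ of rank at most $k$ such that $u\Vdash\varphi(\bar a)$. For fixed $k$ and a fixed length of $\bar a$ there are only finitely many $k$-theories.

As in \cite{Ol}, we regard $\K$ as a classical structure. It has a sort of worlds, a sort of objects, the order, the relation $x\in M_u$, and a relation $M_u\models\alpha(\bar x)$ for each of the above atomic forms $\alpha$. Being a Kripke model is a first-order property of this structure. By the standard translation, the relations
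\[
u\Vdash\varphi(\bar x),\qquad M_u\models\varphi(\bar x),\qquad T_k(u;\bar x)=\tau
\]
are first-order definable, uniformly in $\K$, for each fixed $\varphi$, $k$ and $\tau$. Ultraproducts, elementary substructures and saturation of Kripke models are understood in this sense. Every Kripke model has an $\aleph_1$-saturated elementary extension. In such an extension every countable, finitely satisfiable set of formulas with parameters is satisfiable, even if it has infinitely many free variables \cite[Chapter 5]{ChK}.

An \emph{ideal} of $\K$ is a non-empty, downward closed, directed set $I$ of worlds. We put $M_I=\bigcup_{u\in I}M_u$. The following facts are well known.

\begin{lemma}\label{L:abs}
Let $\K$ be a model of $\HA$.
\begin{enumerate}
\item A $\Sigma_1$-formula is forced at a point $(u;\bar a)$ iff it is true of $\bar a$ in $M_u$.
\item If $u\leq v$, and $I$ is an ideal containing $u$, then $M_u$, $M_v$ and $M_I$ agree on $\Delta_0$-formulas with parameters in $M_u$. Hence a $\Sigma_1$-formula is true of $\bar a$ in $M_I$ iff it is true of $\bar a$ in $M_w$ for some $w\in I$.
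\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\in\Delta_0$, $\HA$ proves $\theta\vee\neg\theta$ and $(\forall x<t\,\theta)\vee(\exists x<t\,\neg\theta)$. Induction on $\theta$ then shows that forcing and truth coincide for $\theta$, and that they do not change from $u$ to $v$. This gives (1) and the claim about $M_v$. The claim about $M_I$ follows by another induction on $\theta$, since a witness for a bounded existential quantifier in $M_I$ lies in some $M_v$ with $u\leq v\in I$.
\end{proof}

\section{Limits of worlds via $k$-asimulations}\label{S:Lim}

It is convenient to collect the $k$-asimulations of \cite{Ol}, for all $k$, into a single object.

\begin{definition}\label{D:asim}
A \emph{graded asimulation} between two Kripke models is a sequence of relations $A_0,A_1,\dots$, each of which links points of either model to points of the other, with tuples of equal length. Whenever $(u;\bar a)A_k(v;\bar b)$, we require:
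\begin{enumerate}
\item[(A1)] every atomic formula true of $\bar a$ in $M_u$ is true of $\bar b$ in $M_v$;
\end{enumerate}
and, if $k>0$:
\begin{enumerate}
\item[(A2)] for every $v'\geq v$ there is $u'\geq u$ with $(u';\bar a)A_{k-1}(v';\bar b)$ and $(v';\bar b)A_{k-1}(u';\bar a)$;
\item[(A3)] for every $c\in M_u$ there is $d\in M_v$ with $(u;\bar a,c)A_{k-1}(v;\bar b,d)$;
\item[(A4)] for every $v'\geq v$ and $d\in M_{v'}$ there are $u'\geq u$ and $c\in M_{u'}$ with $(u';\bar a,c)A_{k-1}(v';\bar b,d)$.
\end{enumerate}
\end{definition}

The next two lemmas are Lemma 1 of \cite{Ol} and the central step in the proof of Theorem 1 there. We include the arguments because our language and our notion of rank are slightly different.

\begin{lemma}\label{L:pres}
If $(u;\bar a)A_k(v;\bar b)$ in a graded asimulation, then $T_k(u;\bar a)\subseteq T_k(v;\bar b)$.
\end{lemma}
\begin{proof}
We use induction on formulas, for all links and all $k$ at once. Atomic formulas are covered by (A1), and $\wedge$ and $\vee$ are immediate. The cases of $\exists$ and $\forall$ follow from (A3) and (A4). Suppose that $u\Vdash(\varphi\to\psi)(\bar a)$, $v'\geq v$ and $v'\Vdash\varphi(\bar b)$. Take $u'$ from (A2). One of the two links gives $u'\Vdash\varphi(\bar a)$. Hence $u'\Vdash\psi(\bar a)$, and the other link gives $v'\Vdash\psi(\bar b)$.
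\end{proof}

\begin{lemma}\label{L:incl}
For any $\K$, the relations $T_k(u;\bar a)\subseteq T_k(v;\bar b)$ form a graded asimulation between $\K$ and itself.
\end{lemma}
\begin{proof}
(A1) is clear. Let $k>0$ and $T_k(u;\bar a)\subseteq T_k(v;\bar b)$. For a point $p$, let $\gamma_p$ be the conjunction of the formulas of rank at most $k-1$ forced at $p$, and let $\delta_p$ be the disjunction of those not forced at $p$. Both are finite up to equivalence. The point $p$ forces $\gamma_p$ and does not force $\delta_p$.

For (A2), let $p=(v';\bar b)$. The formula $\gamma_p\to\delta_p$ is not forced at $(v;\bar b)$, hence not at $(u;\bar a)$. So some $(u';\bar a)$ with $u'\geq u$ forces $\gamma_p$ and not $\delta_p$, and therefore has the same $(k-1)$-theory as $p$. For (A3), let $p=(u;\bar a,c)$. Then $\exists y\,\gamma_p$ is forced at $(u;\bar a)$, hence at $(v;\bar b)$, and a witness is the required $d$. For (A4), let $p=(v';\bar b,d)$. Then $\forall y\,\delta_p$ is not forced at $(v;\bar b)$, hence not at $(u;\bar a)$, and a counterexample gives the required $u'$ and $c$.
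\end{proof}

Recall that a \emph{p-morphism} of frames is a monotone map $f$ such that $f(u)\leq v$ implies $v=f(u')$ for some $u'\geq u$.

\begin{corollary}\label{C:pull}
Let $f\colon F\to G$ be a p-morphism, and let $(N_v)_{v\in G}$ be a Kripke model. In the model on $F$ given by $M_u=N_{f(u)}$, each world $u$ forces the same formulas as $f(u)$.
\end{corollary}
\begin{proof}
Link $(u;\bar a)$ with $(f(u);\bar a)$ in both directions, for every $k$, and apply Lemma \ref{L:pres}.
\end{proof}

We now turn to limits. For an ideal $I$ of $\K$ and $\bar a$ in $M_I$, define
\[
T_k(I;\bar a)=\bigcup\{\,T_k(u;\bar a)\mid u\in I\text{ and }\bar a\text{ is in }M_u\,\}.
\]
Since $I$ is directed and there are finitely many $k$-theories, this union equals $T_k(u;\bar a)$ for some $u\in I$. We say that such a world \emph{$k$-represents} $(I;\bar a)$. Every world of $I$ above a $k$-representative is again a $k$-representative.

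\begin{definition}\label{D:full}
Let $\J$ be a non-empty set of ideals of $\K$. The \emph{limit model} $\K_\J$ has the frame $(\J,\subseteq)$ and carries the structure $M_I$ at $I$.

We call $\J$ \emph{full} if the following holds for all $I\in\J$, all $\bar a$ in $M_I$, all $k,m\geq 0$ and all sets of formulas $\tau$. Suppose that for every $u\in I$ there is a point $(v;\bar a,\bar c)$ with $v\geq u$, with $\bar c$ of length $m$, and with $k$-theory $\tau$. Then there are $J\in\J$ and an $m$-tuple $\bar c$ in $M_J$ such that $I\subseteq J$ and $T_k(J;\bar a,\bar c)=\tau$.
\end{definition}

\begin{theorem}\label{T:lim}
Let $\J$ be a full set of ideals of $\K$, let $I\in\J$, and let $\bar a$ be in $M_I$. Then $I\Vdash\varphi(\bar a)$ in $\K_\J$ iff $u\Vdash\varphi(\bar a)$ in $\K$ for some $u\in I$. In particular, $\K_\J$ is a model of every theory of which $\K$ is a model.
\end{theorem}
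\begin{proof}
Link the points of the two models as follows:
\begin{align*}
(v;\bar b)A_k(I;\bar a)&\iff T_k(v;\bar b)\subseteq T_k(I;\bar a),\\
(I;\bar a)A_k(v;\bar b)&\iff T_k(I;\bar a)\subseteq T_k(v;\bar b).
\end{align*}
Here $T_k(I;\bar a)$ is the union defined above, computed in $\K$. It suffices to show that this is a graded asimulation. Indeed, if $u$ $k$-represents $(I;\bar a)$, then $(u;\bar a)$ and $(I;\bar a)$ are linked by $A_k$ in both directions, and the theorem follows from Lemma \ref{L:pres}. Condition (A1) holds because each $M_u$ with $u\in I$ is a substructure of $M_I$. Let $k>0$.

\emph{Links $(v;\bar b)A_k(I;\bar a)$.} Choose a $k$-representative $u$ of $(I;\bar a)$, so that $T_k(v;\bar b)\subseteq T_k(u;\bar a)$.

For (A2), let $I\subseteq J\in\J$, and choose a $(k-1)$-representative $u'\geq u$ of $(J;\bar a)$. Lemma \ref{L:incl} gives $v'\geq v$ with $T_{k-1}(v';\bar b)=T_{k-1}(u';\bar a)=T_{k-1}(J;\bar a)$.

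For (A3), let $d\in M_v$. Lemma \ref{L:incl} gives $c\in M_u$ with
\[
T_{k-1}(v;\bar b,d)\subseteq T_{k-1}(u;\bar a,c)\subseteq T_{k-1}(I;\bar a,c).
\]

For (A4), let $I\subseteq J\in\J$ and $c\in M_J$, and choose a $(k-1)$-representative $u'\geq u$ of $(J;\bar a,c)$. Lemma \ref{L:incl} gives $v'\geq v$ and $d\in M_{v'}$ with $T_{k-1}(v';\bar b,d)\subseteq T_{k-1}(u';\bar a,c)=T_{k-1}(J;\bar a,c)$.

\emph{Links $(I;\bar a)A_k(v;\bar b)$.} Now $T_k(u;\bar a)\subseteq T_k(v;\bar b)$ for every $u\in I$ such that $\bar a$ is in $M_u$, and these worlds are cofinal in $I$.

For (A2), let $v'\geq v$. By Lemma \ref{L:incl}, above every $u\in I$ there is $u'$ with $T_{k-1}(u';\bar a)=T_{k-1}(v';\bar b)$. Fullness, with $m=0$, gives $J\supseteq I$ in $\J$ with $T_{k-1}(J;\bar a)=T_{k-1}(v';\bar b)$.

For (A3), let $c\in M_I$. Choose a $(k-1)$-representative $u$ of $(I;\bar a,c)$, and apply Lemma \ref{L:incl} to $(u;\bar a)$, $(v;\bar b)$ and $c$.

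For (A4), let $v'\geq v$ and $d\in M_{v'}$. By Lemma \ref{L:incl}, above every $u\in I$ there is a point $(u';\bar a,c)$ whose $(k-1)$-theory $\tau$ is included in $T_{k-1}(v';\bar b,d)$. There are finitely many candidates for $\tau$, and $I$ is directed, so one of them works for all $u\in I$. Fullness, with $m=1$, gives $J\supseteq I$ in $\J$ and $c\in M_J$ with $T_{k-1}(J;\bar a,c)=\tau$.
\end{proof}

\section{The main result}\label{S:Main}

Let $\Omega$ be the set $\omega\cup\{\infty\}$ with its usual order reversed. Thus $0$ is its greatest world and $\infty$ is its root. Our first aim is a model of $\HA$ on $\Omega$ whose root does not satisfy $\PA$. We start from finite chains, built by the method of Smory\'nski \cite{Sm}.

Write $\Box$ for provability in $\PA$, and put $\Box^0\bot=\bot$. Fix a $\Sigma_1$-formula $\sigma(x)$ expressing that the sentence $\Box^x\bot$ is provable. For each numeral $j$, $\PA$ proves $\sigma(j)\leftrightarrow\Box^{j+1}\bot$.

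We need the arithmetized completeness theorem in the following form \cite[\S 13.2]{Ka}. If $\psi$ is a sentence and $M\models\PA+\mathrm{Con}(\PA+\psi)$, then $M$ has an end extension $N\models\PA+\psi$ such that a copy of $N$, together with the embedding of $M$ into it, is definable in $M$.

\begin{lemma}\label{L:chain}
For each $n$ there is a Kripke model $\K_n$ of $\HA$ on a chain with structures $M_n\subseteq M_{n-1}\subseteq\dots\subseteq M_0$, in which $j$ is the least element of $M_j$ satisfying $\sigma$.
\end{lemma}
\begin{proof}
Let $\psi_j$ be $\Box^{j+1}\bot\wedge\neg\Box^j\bot$. In any model of $\PA+\psi_j$ the least element satisfying $\sigma$ is $j$. The theory $\PA+\psi_n$ is consistent, since otherwise L\"ob's theorem would make the false sentence $\Box^n\bot$ provable. Let $M_n$ be a model of it.

Suppose that $M_{j+1}\models\PA+\psi_{j+1}$. Then $M_{j+1}\models\neg\Box^{j+1}\bot$. By the formalized L\"ob theorem, $M_{j+1}\models\neg\Box(\Box^{j+1}\bot\to\Box^j\bot)$, that is, $M_{j+1}\models\mathrm{Con}(\PA+\psi_j)$. Let $M_j\models\PA+\psi_j$ be a definable end extension of $M_{j+1}$.

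The universal axioms of $\HA$ are true in every $M_j$, and are therefore forced. By composing definitions, we see that the whole finite chain $M_j\subseteq\dots\subseteq M_0$ is definable in $M_j$. So for every formula $\varphi(x)$ with parameters in $M_j$, the set of $a\in M_j$ such that $\varphi(a)$ is forced at this world is definable in $M_j$. Suppose that a world forces $\varphi(0)$ and $\forall x(\varphi(x)\to\varphi(x+1))$. At that world and at each later one, the set in question contains $0$ and is closed under successor, so it is the whole structure. Thus the world forces $\forall x\,\varphi(x)$.
\end{proof}

\begin{theorem}\label{T:omega}
There is a Kripke model of $\HA$ on $\Omega$ whose root does not satisfy $\IS$.
\end{theorem}
\begin{proof}
Let $\K$ be a non-principal ultraproduct of the models $\K_n$. By \L o\'s's theorem, $\K$ is a model of $\HA$ on an infinite linear order, and has the following properties:
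\begin{enumerate}
\item[(a)] every non-empty set of worlds that is definable with parameters has a greatest and a least member;
\item[(b)] each $M_u$ has a least element $m(u)$ satisfying $\sigma$, and $m(v)<m(u)$ whenever $u<v$.
\end{enumerate}
By (a), the order has a final segment $u_0>u_1>u_2>\cdots$, in which $u_{j+1}$ immediately precedes $u_j$. Let $I$ be the set of all other worlds. It contains the least world. It has no greatest member, since the immediate successor of a world of $I$ is again in $I$. Put
\[
\J=\{I\}\cup\{\,{\downarrow}u_j\mid j\in\omega\,\}.
\]
This is a set of ideals, and $(\J,\subseteq)$ is isomorphic to $\Omega$.

We check that $\J$ is full. Suppose that the hypothesis of Definition \ref{D:full} holds for a member of $\J$ and for $\bar a,k,m,\tau$. The set of worlds $v$ such that $T_k(v;\bar a,\bar c)=\tau$ for some $m$-tuple $\bar c$ is non-empty and definable. By (a) it has a greatest member $v$, and by the hypothesis $v$ is an upper bound of the given ideal. Every member of $\J$ includes $I$, and $I$ has no greatest member, so $v$ is one of the $u_j$. The ideal ${\downarrow}v$ is therefore as required. By Theorem \ref{T:lim}, $\K_\J$ is a model of $\HA$.

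Finally, consider $\sigma$ in $M_I$. By Lemma \ref{L:abs}, it is satisfied by $m(u)$ for every $u\in I$. Suppose that $M_I\models\sigma(a)$. Then $M_u\models\sigma(a)$ for some $u\in I$, so $m(u)\leq a$. Taking $v>u$ in $I$, we get $m(v)<a$ by (b). So $\sigma$ defines a non-empty subset of $M_I$ with no least element, and $M_I\not\models\IS$.
\end{proof}

We next show that $\Omega$ is involved in every failure of $\PA$. The first step is a form of the pruning argument of \cite{DMKV,We}, which rests on Friedman's translation \cite{Fr}. The formulas $\alpha\vee(\alpha\to\rho)$ play the part that they have in the work on models of finite depth; cf.\ \cite{Mo}.

\begin{lemma}\label{L:prune}
Let $r$ be a world in a model of $\HA$, and let $\rho$ be a sentence with parameters in $M_r$ such that $r\nVdash\rho$. If $r\Vdash\alpha\vee(\alpha\to\rho)$ for all sentences $\alpha$ with parameters in $M_r$, then $M_r\models\PA$.
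\end{lemma}
\begin{proof}
Write ${\sim}\alpha$ for $\alpha\to\rho$. The hypotheses give
\begin{equation}\label{E:neg}
r\Vdash{\sim}\alpha\iff r\nVdash\alpha
\end{equation}
for all such sentences $\alpha$. Let $\varphi^*$ be the G\"odel--Gentzen translation of $\varphi$ with $\rho$ in place of $\bot$. That is, $\bot$ is replaced by $\rho$, and ${\sim}{\sim}$ is put before all other atomic subformulas, all disjunctions and all existential quantifiers. If $\PA\vdash\varphi$, then $\HA\vdash\varphi^*$, where the parameters of $\rho$ are read as fresh variables \cite{Fr,TvD}.

For $\varphi$ built from atomic formulas by $\neg$, $\wedge$ and $\exists$, we claim that $r\Vdash\varphi^*(\bar a)$ iff $M_r\models\varphi(\bar a)$. This follows by induction from \eqref{E:neg}, since $(\neg\varphi)^*$ is ${\sim}\varphi^*$ and $(\exists x\,\varphi)^*$ is ${\sim}{\sim}\exists x\,\varphi^*$. Each axiom of $\PA$ is classically equivalent to a sentence of this form, whose translation is forced at $r$. Hence $M_r\models\PA$.
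\end{proof}

In what follows, a p-morphism into $\Omega$ is described by means of the usual order of $\omega\cup\{\infty\}$. It is a map $d$ such that $u\leq v$ implies $d(u)\geq d(v)$, and such that whenever $j<d(u)$ there is $v\geq u$ with $d(v)=j$.

\begin{lemma}\label{L:depth}
If $r$ is a world in a model of $\HA$ and $M_r\not\models\PA$, then there is a p-morphism $d\colon{\uparrow}r\to\Omega$ with $d(r)=\infty$.
\end{lemma}
\begin{proof}
Put $\rho_0=\bot$. Given $\rho_j$ with $r\nVdash\rho_j$, Lemma \ref{L:prune} provides a sentence $\alpha_j$ with parameters in $M_r$ such that $r$ does not force
\[
\rho_{j+1}=\alpha_j\vee(\alpha_j\to\rho_j).
\]
The formulas $\rho_j\to\rho_{j+1}$ and $(\rho_{j+1}\to\rho_j)\to\rho_j$ are intuitionistically valid.

For $u\geq r$, let $d(u)$ be the least $j$ such that $u\Vdash\rho_{j+1}$, and let $d(u)=\infty$ if there is no such $j$. Then $d(r)=\infty$, and $u\leq v$ implies $d(u)\geq d(v)$. If $j<d(u)$, then $u\nVdash\rho_j$, so $u\nVdash\rho_{j+1}\to\rho_j$. Hence some $v\geq u$ forces $\rho_{j+1}$ and not $\rho_j$, which means that $d(v)=j$.
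\end{proof}

It remains to express the existence of such a map in terms of the order alone.

\begin{definition}\label{D:wild}
A world $r$ of a frame is \emph{wild} if ${\uparrow}r$ includes one of the following:
\begin{enumerate}
\item an infinite descending chain $x_0>x_1>x_2>\cdots$;
\item chains $C_1,C_2,\dots$, where $C_n$ has $n$ elements and any two elements taken from different chains are incomparable.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:wild}
Let $r$ be a world of a frame $F$. If there is a p-morphism $d\colon{\uparrow}r\to\Omega$ with $d(r)=\infty$, then $r$ is wild. If $r$ is wild, then there is a p-morphism $d\colon F\to\Omega$ with $d(r)=\infty$.
\end{lemma}
\begin{proof}
Suppose that $d$ is given and that ${\uparrow}r$ has no infinite descending chain. For any finite set of natural numbers, we can move upwards from $r$ and find a chain that $d$ maps bijectively onto this set. Do this for pairwise disjoint sets of sizes $1,2,\dots$, and let $X$ be the union of the resulting chains. On $X$ the map $d$ is injective and takes finite values. So every element of $X$ has only finitely many elements of $X$ above it.

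Call a subset of $X$ \emph{large} if it includes arbitrarily long finite chains. Then $X$ is large, and a finite union of sets that are not large is not large. If no set $X\cap{\downarrow}x$ with $x\in X$ is large, put $Y=X$. Otherwise choose a minimal $x\in X$ for which this set is large, and put $Y=\{\,y\in X\mid y<x\,\}$. In both cases $Y$ is large, and for each $y\in Y$ the set of elements of $Y$ comparable with $y$ is not large. We can therefore choose $C_1,C_2,\dots$ in $Y$ one after another, each time avoiding all elements comparable with those already chosen.

Now suppose that $r$ is wild. Let $X$ be the descending chain, or the union of the chains $C_n$. For $x\in X$, let $h(x)$ be the number of elements of $X$ strictly above $x$. These numbers are finite and unbounded. For $u\in F$, put
\[
d(u)=\sup\{\,h(x)\mid u\leq x\in X\,\},
\]
where the supremum of the empty set is $0$. Then $d(r)=\infty$, the maps $d$ and $h$ agree on $X$, and $u\leq v$ implies $d(u)\geq d(v)$. If $j<d(u)$, there is $x\geq u$ in $X$ with $h(x)>j$, and above $x$ there is $x'\in X$ with $d(x')=h(x')=j$.
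\end{proof}

We can now put the pieces together.

\begin{theorem}\label{T:main}
For a world $r$ of a frame $F$, the following are equivalent:
\begin{enumerate}
\item $M_r\not\models\PA$ in some Kripke model of $\HA$ on $F$;
\item $M_r\not\models\IS$ in some Kripke model of $\HA$ on $F$;
\item $r$ is wild.
\end{enumerate}
Hence all Kripke models of $\HA$ on $F$ are locally Peano iff $F$ has no wild world.
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemmas \ref{L:depth} and \ref{L:wild}. If $r$ is wild, take the p-morphism $d\colon F\to\Omega$ of Lemma \ref{L:wild} and pull the model of Theorem \ref{T:omega} back along it. By Corollary \ref{C:pull}, the result is a model of $\HA$ on $F$. Its structure at $r$ does not satisfy $\IS$.
\end{proof}

Frames of finite depth have no wild worlds. Neither do well-founded frames without infinite antichains, such as ordinals or the product order $\omega\times\omega$. A linear frame has no wild worlds iff every set ${\uparrow}r$ is well-ordered. On the other hand, the root of a conversely well-founded frame of infinite depth is always wild: the map sending a world to its depth, with all infinite depths replaced by $\infty$, is a p-morphism onto $\Omega$.

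By a tree we mean a rooted frame in which every set ${\downarrow}u$ is a finite chain. A tree is \emph{semi-narrow} if, for each antichain, there is a finite bound on the depth of all but finitely many of its members. In a tree, worlds lying above incomparable worlds are incomparable, and there are no infinite descending chains. So a tree has a wild world iff it is not semi-narrow, and we obtain the converse of the theorem of \cite{Mo}.

\begin{corollary}
All Kripke models of $\HA$ on a given tree are locally Peano iff the tree is semi-narrow.
\end{corollary}

There is also a version for axioms in place of frames. An intermediate propositional logic has \emph{finite depth} if it contains one of the formulas $\beta_n$, where $\beta_0=\bot$ and $\beta_{n+1}=p_n\vee(p_n\to\beta_n)$. For a logic $L$, let $\HA(L)$ be $\HA$ together with the universal closures of all arithmetical instances of theorems of $L$.

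\begin{corollary}
All Kripke models of $\HA(L)$ are locally Peano iff $L$ has finite depth.
\end{corollary}
\begin{proof}
The sentence $\rho_n$ in the proof of Lemma \ref{L:depth} is an instance of $\beta_n$. So a world that does not satisfy $\PA$ refutes an instance of every $\beta_n$. Conversely, a logic which does not have finite depth is included in the logic of linear frames \cite{Ho}. The model of Theorem \ref{T:omega} is then a model of $\HA(L)$.
\end{proof}

Khaniki's model fails a weaker principle than $\IS$. The next lemma shows that $\IS$ cannot be replaced by $\BS$ in Theorems \ref{T:omega} and \ref{T:main}.

\begin{lemma}
In a model of $\HA$ on a linear frame, every world satisfies $\Sigma_1$-collection.
\end{lemma}
\begin{proof}
Let $\varphi(x)$ be $\exists y\,\theta(x,y)$, where $\theta\in\Delta_0$ has parameters in $M_u$, and suppose that $M_u\models\forall x\leq c\,\varphi(x)$. By linearity, $u$ forces $\forall x\,\forall x'\,((\varphi(x)\to\varphi(x'))\vee(\varphi(x')\to\varphi(x)))$. Induction on $c$ inside $\HA$ then shows that $u$ forces
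\[
\exists x\leq c\;\forall x'\leq c\,(\varphi(x)\to\varphi(x')).
\]
A witness $x$ lies in $M_u$, so $u\Vdash\varphi(x)$ by Lemma \ref{L:abs}. Hence $u\Vdash\forall x'\leq c\,\varphi(x')$. Since $\HA$ proves collection, $u$ forces $\exists b\,\forall x\leq c\,\exists y<b\,\theta(x,y)$. This is a $\Sigma_1$-formula, so it is true in $M_u$.
\end{proof}

\section{Models without Peano worlds}\label{S:None}

In the model of Theorem \ref{T:omega}, every world other than the root satisfies $\PA$. We now use Theorem \ref{T:lim} to make induction fail at all worlds at once.

Fix a formula $\kappa(x)=\exists y\,\theta(x,y)$, with $\theta\in\Delta_0$, which expresses that the program with index $x$ halts on input $x$. We use the elementary recursion theory available in $\HA$ \cite[Chapter 3]{TvD}. In particular, every $\Sigma_1$-formula $\varphi(\bar z)$ is equivalent in $\HA$ to $\kappa(f(\bar z))$ for some primitive recursive $f$. Let $\chi$ be the sentence \eqref{E:coll} for this $\theta$, so that $\IS\vdash\chi$.

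\begin{definition}
$\Und$ is the scheme consisting of the universal closures of the formulas
\[
\forall x\,(\kappa(x)\vee(\kappa(x)\to\rho))\to\rho,
\]
where $x$ is not free in $\rho$.
\end{definition}

Buss \cite{Bu} axiomatized, for an arbitrary classical theory, the sentences forced in all Kripke models whose worlds satisfy that theory. The scheme $\Und$ has the same general shape as his axioms, and Theorem \ref{T:ax} below is a relative of his completeness theorem. What we need is an explicit scheme that can be shown to be consistent with $\HA$. For this we use Church's thesis, a form of which is also used in \cite{Kh}. It is the scheme
\[
\CT\colon\qquad\forall x\,\exists y\,\varphi(x,y)\to\exists e\,\forall x\,\exists y\,(\{e\}(x)=y\wedge\varphi(x,y)),
\]
in which $\varphi$ may have parameters. By Kleene realizability, $\HA+\CT$ is consistent \cite[Chapter 4]{TvD}.

\begin{lemma}\label{L:ct}
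$\HA+\CT$ proves $\Und$.
\end{lemma}
\begin{proof}
Assume $\forall x\,(\kappa(x)\vee(\kappa(x)\to\rho))$. By $\CT$ there is a total recursive function $\{e\}$ such that $\{e\}(x)=0$ implies $\kappa(x)$, while $\{e\}(x)\neq 0$ implies $\kappa(x)\to\rho$. Let $e'$ be a program that halts on $x$ iff $\{e\}(x)\neq 0$. Then $\kappa(e')$ is equivalent to $\{e\}(e')\neq 0$, so $\{e\}(e')=0$ is impossible. We thus have both $\kappa(e')$ and $\kappa(e')\to\rho$.
\end{proof}

For the next two lemmas, let $\K$ be an $\aleph_1$-saturated model of $\HA+\Und$. Let $\J$ be the set of ideals $I$ of $\K$ that have a cofinal sequence $u_0\leq u_1\leq\cdots$ and satisfy $M_I\not\models\chi$.

\begin{lemma}\label{L:bad}
Let $\rho$ be a sentence with parameters in $M_v$ such that $v\nVdash\rho$. Then there is $J\in\J$ such that $v\in J$ and no world of $J$ above $v$ forces $\rho$.
\end{lemma}
\begin{proof}
We first show, by induction on $n$ for all $v$ and $\rho$, that there are worlds $v\leq w_0\leq\dots\leq w_n$ and elements $a_1,\dots,a_n$ of $M_{w_0}$ such that
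\begin{equation}\label{E:switch}
w_{i-1}\nVdash\kappa(a_i)\ \text{ and }\ w_i\Vdash\kappa(a_i)\quad(1\leq i\leq n),\qquad w_n\nVdash\rho.
\end{equation}
For $n=0$, take $w_0=v$. For the step, $\Und$ gives $v'\geq v$ and $a\in M_{v'}$ such that $v'$ does not force
\[
\rho'=\kappa(a)\vee(\kappa(a)\to\rho).
\]
Apply the induction hypothesis to $v'$ and $\rho'$. Since $w_n\nVdash\rho'$, the world $w_n$ does not force $\kappa(a)$, and some $w_{n+1}\geq w_n$ forces $\kappa(a)$ and not $\rho$. As $a\in M_{v'}\subseteq M_{w_0}$, we can put $a_{n+1}=a$.

For each $n$, the elements $a_1,\dots,a_n$ have a strict upper bound in $M_{w_0}$. By saturation, there are therefore worlds $v\leq w_0\leq w_1\leq\cdots$ and elements $c,a_1,a_2,\dots$ of $M_{w_0}$ such that $a_i<c$ for all $i$ and \eqref{E:switch} holds for all $n$. Let $J$ be the ideal generated by the $w_i$. No world of $J$ above $v$ forces $\rho$.

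Take any $b\in M_J$, say $b\in M_{w_i}$. By Lemma \ref{L:abs}, $\kappa(a_{i+1})$ is true in $M_J$ and false in $M_{w_i}$. So the $\Delta_0$-sentence $\exists y<b\,\theta(a_{i+1},y)$ is false in $M_{w_i}$, and hence in $M_J$. Thus no $b$ satisfies \eqref{E:coll} for this $c$. We conclude that $M_J\not\models\chi$, and so $J\in\J$.
\end{proof}

\begin{lemma}\label{L:full}
$\J$ is a full set of ideals.
\end{lemma}
\begin{proof}
$\J$ is non-empty by Lemma \ref{L:bad} with $\rho=\bot$. Suppose that the hypothesis of Definition \ref{D:full} holds for $I,\bar a,k,m,\tau$. Since $I$ has a countable cofinal sequence, saturation gives a single point $(v;\bar a,\bar c)$ with $k$-theory $\tau$ such that $v$ is an upper bound of $I$. Let $\rho$ be the disjunction of the sentences $\varphi(\bar a,\bar c)$, where $\varphi$ has rank at most $k$ and is not in $\tau$. This disjunction is finite up to equivalence, and $v\nVdash\rho$. Take $J$ from Lemma \ref{L:bad}. Then $I\subseteq J$, and $T_k(w;\bar a,\bar c)=\tau$ for every $w\geq v$ in $J$. Hence $T_k(J;\bar a,\bar c)=\tau$.
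\end{proof}

\begin{theorem}\label{T:ax}
Let $U$ be a theory extending $\HA$. For a sentence $\varphi$, the following are equivalent:
\begin{enumerate}
\item $U+\Und\vdash\varphi$;
\item $\varphi$ is forced in every Kripke model of $U$ in which no world satisfies $\IS$;
\item $\varphi$ is forced in every Kripke model of $U$ on the infinite binary tree in which no world satisfies $\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{(1) implies (2).} It suffices to show that a model of $\HA$ which refutes an instance of $\Und$ has a world satisfying $\IS$. In such a model there are a world $u$ and a sentence $\rho$ with parameters in $M_u$ such that $u\Vdash\forall x\,(\kappa(x)\vee(\kappa(x)\to\rho))$ and $u\nVdash\rho$. Let $\psi(x)$ be a $\Sigma_1$-formula with parameters which defines in $M_u$ a set containing $0$ and closed under successor. Then $u\Vdash\psi(0)$, and $u\Vdash\forall x\,(\psi(x)\vee(\psi(x)\to\rho))$ because $\psi$ reduces to $\kappa$. Put
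\[
\eta=\exists x\,(\psi(x)\wedge(\psi(x+1)\to\rho)).
\]
Induction on $z$ inside $\HA$ gives $u\Vdash\forall z\,(\psi(z)\vee\eta)$. If $x\in M_u$ were a witness for $\eta$, then by Lemma \ref{L:abs} the world $u$ would force $\psi(x+1)$, and hence $\rho$. So $u\nVdash\eta$, and $\psi$ holds of all elements of $M_u$. Thus $M_u\models\IS$.

\emph{(2) implies (3).} This holds because $\IS\vdash\chi$.

\emph{(3) implies (1).} Suppose that $U+\Und\nvdash\varphi$. By completeness, and after passing to an elementary extension, we have an $\aleph_1$-saturated model $\K$ of $U+\Und$ with a world that does not force $\varphi$. By Lemma \ref{L:bad}, there is $J\in\J$ none of whose worlds forces $\varphi$. By Lemma \ref{L:full} and Theorem \ref{T:lim}, $\K_\J$ is a model of $U$ in which $J\nVdash\varphi$. By the definition of $\J$, none of its worlds satisfies $\chi$.

These properties are first-order. They therefore pass to a countable elementary substructure of $\K_\J$ containing $J$, and then to the part $G$ of that substructure lying above $J$. It remains to find a p-morphism $f$ from the tree of finite binary words to $G$ that sends the empty word to $J$, and to apply Corollary \ref{C:pull}. For each $u\in G$, list the members of ${\uparrow}u$ as $u^{(0)},u^{(1)},\dots$, each occurring infinitely often. If the word $s$ is empty or ends in $1$, and $f(s)=u$, put $f(s0^n)=u$ and $f(s0^n1)=u^{(n)}$ for all $n\geq 0$. This defines the required p-morphism.
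\end{proof}

Taking $U=\HA+\CT$ and $\varphi=\bot$, and using Lemma \ref{L:ct}, we obtain the answer to our second question.

\begin{theorem}\label{T:none}
There is a Kripke model of $\HA+\CT$ on the infinite binary tree in which no world satisfies $\PA$. In fact, one and the same theorem $\chi$ of $\IS$ is false at every world of this model.
\end{theorem}

\section{Conclusion and further research}

Theorem \ref{T:main} determines the frames on which $\HA$ is locally Peano, and shows that the chain $\Omega$ accounts for every exception. Theorems \ref{T:ax} and \ref{T:none} show that the exceptions can fill an entire model. Both constructions illustrate the asymmetry of asimulations. A back-and-forth system which matched the objects of two worlds symmetrically would preserve their classical theories. In Theorem \ref{T:lim}, by contrast, a link between a world and a limit of worlds generally runs in one direction only once a new object has been chosen, and this is enough for intuitionistic formulas.

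Two finer classifications lie beyond the present paper. The first concerns the frames that carry a model of $\HA$ with no Peano world. By Theorem \ref{T:main}, all worlds of such a frame are wild. By Theorem \ref{T:none} and Corollary \ref{C:pull}, a p-morphism to the binary tree is sufficient. We do not know whether a linear frame can carry such a model. The second concerns the frames on which every model of $\HA$ satisfies $\BS$ at each world. These include all linear frames and all frames without wild worlds, and by \cite{Kh} they do not include the binary tree.

\end{document}
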